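\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\title{Flops and twists via a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \F {\mathcal F}
\renewcommand \H {\mathcal H}
\newcommand \K {\mathcal K}
\renewcommand \L {\mathcal L}
\newcommand \M {\mathcal M}
\newcommand \N {\mathcal N}
\renewcommand \O {\mathcal O}
\renewcommand \P {\mathbb P}
\newcommand \Z {\mathbb Z}
\newcommand \KN {K\!N}
\newcommand \HH {H\!H}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \Tor {Tor}
\DeclareMathOperator \cone {cone}
\DeclareMathOperator \id {id}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
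\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Addington, Donovan, and Meachan showed that crossing a Mukai flop and crossing back acts on the derived category by a $\P$-twist, and that a standard flop gives a spherical twist in the same way. We give a short direct proof of both theorems, in families and for an arbitrary ambient variety. A single Koszul complex shows that the triangles defining the twists come from ideal sheaf sequences on the flop correspondence.
\end{abstract}

\maketitle

\section*{Introduction}

Flop a $(-1,-1)$-curve in a threefold $X$, and then flop it back. The threefold is unchanged, but its derived category has undergone a spherical twist. One can guess why by looking at the blow-up $\tilde X$ of the curve, whose exceptional divisor $E = \P^1 \times \P^1$ gives an exact sequence
\[ 0 \to \O_{\tilde X} \to \O_{\tilde X}(E) \to \O_{\P^1}(-1) \boxtimes \O_{\P^1}(-1) \to 0. \]
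The first two terms are kernels of flop functors, and the third is built from the spherical object $\O_{\P^1}(-1)$, so the sequence has the shape of the triangle defining the twist. In this note we check that it \emph{is} that triangle, composed with a flop functor. The same check proves the ``flop-flop = twist'' theorems of Addington, Donovan, and Meachan \cite{adm} in full.

Throughout, $V$ is a vector bundle of rank $n+1 \ge 2$ on a smooth variety $Z$, with projectivization $\varpi\colon Y = \P V \to Z$, and $j\colon Y \hookrightarrow X$ is a closed embedding in a smooth variety, with normal bundle $\N$. For $k \in \Z$ we put
\[ F_k := j_*\big(\O_Y(k) \otimes \varpi^*(-)\big)\colon D^b(Z) \to D^b(X). \]
When $Z$ is a point, this is just the object $\O_{\P^n}(k)$.

\subsection*{Standard flops}
Suppose that $\N = \O_Y(-1) \otimes \varpi^* V'$, where $V'$ also has rank $n+1$. Let $X \xleftarrow{q} \tilde X \xrightarrow{p} X'$ be the flop along $Y$, and $E \subset \tilde X$ the exceptional divisor. The line bundle $\O_{\tilde X}(mE)$ is the kernel of functors $BO_m\colon D^b(X) \to D^b(X')$ and $BO'_m\colon D^b(X') \to D^b(X)$, which for $m=0$ are the equivalences of Bondal and Orlov \cite{bo}.

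\begin{mainthm}[{\cite[Thms.~A and A$'$]{adm}}] \label{thmA}
For a standard flop, $F_k$ is spherical, and its twist is
\[ T_k \cong BO'_{-k} \circ BO_{n+k+1}. \]
\end{mainthm}

There are two proofs in \cite{adm}. One works with mutations in a semi-orthogonal decomposition of $D^b(\tilde X)$, and the other with window subcategories in a local model. Formulas of the same kind have since been obtained by Jiang and Leung \cite[Thm.~4.1]{jl} for resolutions of degeneracy loci, and by Jiang and Zong \cite{jz} for derived Grassmannians. Barbacovi \cite{bar1,bar2} has realized flop-flop functors in general as inverse twists around spherical functors whose source lies in a Verdier quotient.

\subsection*{Mukai flops}
Suppose instead that $\N = \Omega^1_{Y/Z}$, and let $X \xleftarrow{q} \tilde X \xrightarrow{p} X'$ be the Mukai flop. Now $E$ is the incidence divisor in $S = \P V \times_Z \P V^*$. On $\hat X = \tilde X \cup_E S$ there is a line bundle $\L$ restricting to $\O_{\tilde X}(E)$ and $\O_S(-1,-1)$. Its power $\L^m$ is the kernel of functors $\KN_m\colon D^b(X) \to D^b(X')$ and $\KN'_m\colon D^b(X') \to D^b(X)$, which for $m=0$ are the equivalences of Kawamata \cite{kawamata} and Namikawa \cite{namikawa}.

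\begin{mainthm}[{\cite[Thms.~B and B$'$]{adm}}] \label{thmB}
For a Mukai flop with $Z$ projective and $\HH^{\mathrm{odd}}(Z) = 0$, the functor $F_k$ is a $\P^n$-functor, and its $\P$-twist is
\[ P_k \cong \KN'_{-k} \circ \KN_{n+k+1}. \]
\end{mainthm}

For $X = T^*\P^n$ the formula goes back to Cautis \cite[Prop.~6.8]{cautis}, who used categorical $\mathfrak{sl}_2$-actions, and Hara \cite{hara} has reproved that case with non-commutative crepant resolutions. The proof in \cite{adm} first treats the total space of $\Omega^1_{Y/Z}$, by embedding it in a standard flop and combining Theorem \ref{thmA} with Huybrechts and Thomas's comparison of spherical and $\P$-twists \cite{ht}. It then reaches a general $X$ by deforming to the normal bundle and following skyscraper sheaves through the deformation. Anno and Logvinenko \cite[\S7.4]{al_p} later removed the hypothesis on $\HH^{\mathrm{odd}}$ by widening the notion of a $\P$-functor; see Remark \ref{rmk_nonsplit}.

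Our proof takes place on the given $X$, with no local model, deformation, or semi-orthogonal decomposition, and it does not pass through Theorem \ref{thmA}. The two components of $\hat X$ give two exact sequences
\begin{gather*}
0 \to \O_S(k,k) \to \L^{-k-1} \to \O_{\tilde X}(-(k+1)E) \to 0, \\
0 \to \O_{\tilde X}(-(k+1)E) \to \L^{-k} \to \O_S(k,k) \to 0,
\end{gather*}
and we show that these are the two cones in the double cone $P_k \circ \KN'_{-k-1}$. The first is identified by a Koszul computation. The second then comes for free, because there is only one non-split extension with those outer terms.

After recalling definitions in \S\ref{review}, we do the Koszul computation in \S\ref{koszul}. In \S\ref{standard} and \S\ref{mukai} we deduce that
\[ T_k \circ BO'_{-k-1} \cong BO'_{-k} \qquad \text{and} \qquad P_k \circ \KN'_{-k-1} \cong \KN'_{-k}. \]
This proves the theorems, given the known fact that $BO'_m$ and $\KN'_m$ are equivalences with inverses $BO_{n-m}$ and $\KN_{n-m}$. That fact is an input in \cite{adm}. In \S\ref{inverses}, which a reader who grants it can skip, we obtain it as a by-product.

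\subsection*{Conventions}
Varieties are complex, connected, and quasi-projective; as in \cite{adm}, we assume that the flop $X'$ exists as such a variety. Projective bundles parametrize lines. Functors are derived, and a sheaf on a closed subscheme is identified with its pushforward.

By a functor $D^b(A) \to D^b(B)$ we mean a kernel in $D^b(A \times B)$ with support proper over both factors. Maps, cones, and adjunctions are taken among kernels \cite{cw,al_adj}. Composing on the left with $f_*$, $f^*$, or $f^!$ amounts to applying $(1 \times f)_*$, $(1 \times f)^*$, or $(1 \times f)^!$ to the kernel. A kernel that annihilates all skyscraper sheaves is zero, so a kernel that induces an equivalence is inverse to its adjoint.

\section{Review of twists} \label{review}

\subsection*{Spherical and \texorpdfstring{$\P$}{P}-functors}
Let $F\colon D^b(Z) \to D^b(X)$ have left and right adjoints $L$ and $R$. For any such $F$ we can form
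\[ C := \cone(\id_Z \xrightarrow{\eta} RF), \qquad T := \cone(FR \xrightarrow{\epsilon} \id_X). \]
One calls $F$ \emph{spherical}, with \emph{twist} $T$, when $C$ is an equivalence and $R \cong CL$.

\begin{defn}[Addington \cite{nick}] \label{P-def}
We say that $F$ is a \emph{$\P^n$-functor} with $H = [-2]$ if
\begin{enumerate}
\item $RF \cong \id_Z \oplus H \oplus \dotsb \oplus H^n$;
\item the component $H \circ H^i \to H^m$ of $HRF \hookrightarrow RFRF \xrightarrow{R \epsilon F} RF$ is the identity for $m = i+1$ and zero for $m > i+1$;
\item $R \cong H^n L$.
\end{enumerate}
\end{defn}

Let $\psi$ be the restriction of $FR\epsilon - \epsilon FR\colon FRFR \to FR$ to the summand $FHR$. The \emph{$\P$-twist} $P$ is a double cone of
\[ FHR \xrightarrow{\psi} FR \xrightarrow{\epsilon} \id_X. \]
However the double cone is formed, the octahedral axiom presents $P$ as the cone on a map $FHR[1] \to T$ lifting $\psi[1]$. Since $H = [-2]$, we get an exact triangle
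\begin{equation} \label{P-triangle}
T \to P \to FR.
\end{equation}
In fact $P$ is independent of all choices \cite{al_unique}, but we will not need this. The only result that we quote from the general theory is the following.

\begin{thm}[\cite{al_sph}; \cite{nick}, \cite{al_p}] \label{twists_invertible}
The twist of a spherical functor and the $\P$-twist of a $\P^n$-functor are equivalences.
\end{thm}

\subsection*{The functors \texorpdfstring{$F_k$}{Fk}}
We treat the two kinds of flop together, putting $V' = V^*$ in the Mukai case. Let $c$ be the rank of $\N$, so $c = n+1$ in the standard case and $c = n$ in the Mukai case. In both cases
\[ \det \N = \omega_{Y/Z} \otimes \varpi^* D, \qquad \text{where } D := \det V \otimes \det V', \]
so $\det \N$ has degree $-n-1$ on the fibers of $\varpi$. The adjoints of $F_k$ are
\[ L_k = \varpi_*\big(\omega_{Y/Z}(-k) \otimes j^*(-)\big)[n], \qquad R_k = \varpi_*\big(\O_Y(-k) \otimes j^!(-)\big), \]
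and from $j^! = \det \N \otimes j^*[-c]$ we get
\begin{equation} \label{RL}
R_k \cong D \otimes L_k[-n-c].
\end{equation}
We write $T_k = \cone(F_k R_k \to \id_X)$ in both cases.

For a smooth variety $A$, let $J = 1 \times j\colon A \times Y \to A \times X$. Locally, $J^*$ and $J^!$ are computed by the Koszul complex on equations for $A \times Y$. On a sheaf $\F$ pushed forward from $A \times Y$ the Koszul differentials vanish, giving the usual canonical isomorphisms
\begin{equation} \label{self_int}
\H^{-i}(J^* J_* \F) = \Lambda^i \N^* \otimes \F, \qquad \H^i(J^! J_* \F) = \Lambda^i \N \otimes \F,
\end{equation}
where $\F \to \H^0(J^! J_* \F)$ is the unit. Apply this to the kernel of $F_k$, which is the sheaf $\O_Y(k)$ on $Y \subset Z \times X$. Twisting by $\O_Y(-k)$ and pushing forward to $Z \times Z$, we get a spectral sequence
\begin{equation} \label{RF}
E_2^{a,b} = \Delta_* R^a \varpi_* \Lambda^b \N \ \Rightarrow\ \H^{a+b}(R_k F_k),
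\end{equation}
in which $\eta$ identifies $\O_\Delta$ with $E_2^{0,0} = \H^0(R_k F_k)$. This way of computing $R_k F_k$ is that of Horja \cite{horja} and \cite{adm}.

\section{Flop kernels via a Koszul complex} \label{koszul}

Let $\varpi'\colon Y' = \P V' \to Z$ and $j'\colon Y' \hookrightarrow X'$ be the flopped locus, and let $S = Y \times_Z Y'$, with projections $\pi\colon S \to Y$ and $\pi'\colon S \to Y'$. We write $\O_S(a,b) = \pi^* \O_Y(a) \otimes \pi'^* \O_{Y'}(b)$. The maps $q$ and $p$ are the blow-ups of $Y$ and $Y'$. Their common exceptional divisor $E$ is all of $S$ in the standard case, and is the incidence divisor, cut out by a section of $\O_S(1,1)$, in the Mukai case. Either way $\O_E(E) = \O_E(-1,-1)$, and the whole picture is symmetric in $X$ and $X'$.

Both $\tilde X$ and $S$ are embedded in $X' \times X$, and we let
\[ W := \tilde X \cup S \ \subset\ X' \times X \]
with its reduced structure. The ideal of $Y$ generates the ideal of $E$ on $\tilde X$, so $\tilde X \cap S = E$ as schemes. Thus $W$ is $\tilde X$ in the standard case and $\hat X$ in the Mukai case, and restriction gives isomorphisms of ideal sheaves
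\begin{equation} \label{ideals}
\mathcal I_{S/W} \cong \mathcal I_{E/\tilde X}, \qquad \mathcal I_{\tilde X/W} \cong \mathcal I_{E/S}.
\end{equation}
Let $\L$ be the line bundle on $W$ that restricts to $\O_{\tilde X}(E)$ and $\O_S(-1,-1)$. We write $\Phi_m\colon D^b(X) \to D^b(X')$ and $\Phi'_m\colon D^b(X') \to D^b(X)$ for the functors with kernel $\L^m$; these are $BO_m$ and $BO'_m$, or $\KN_m$ and $\KN'_m$. Finally we put
\[ G_k := \varpi'_*\big(\O_{Y'}(k) \otimes j'^*(-)\big)\colon D^b(X') \to D^b(Z). \]
Its kernel is $\O_{Y'}(k)$ on $Y' \subset X' \times Z$, so the kernel of $F_k G_k$ is $\O_S(k,k)$.

From now on $J$ denotes the embedding $X' \times Y \to X' \times X$. In the standard case the next lemma is a familiar fact about blow-ups; compare \cite[Prop.~11.12]{huybrechts}. The point is that the extra component of $\hat X$ makes the same formula hold in the Mukai case.

\begin{lem} \label{tor}
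For all $m \in \Z$ and $i \ge 0$ we have
\[ \H^{-i}(J^* \L^{-m}) \cong \pi'^* \Omega^i_{Y'/Z} \otimes \O_S(i+m,i+m). \]
\end{lem}
\begin{proof}
The left-hand side is $\Tor_i(\O_{X' \times Y}, \O_W) \otimes_{\O_W} \L^{-m}$, so we may take $m=0$. Let $\K$ be the kernel of the tautological surjection $\pi^* \N^* \to \O_E(-E)$ on $S$. We first claim that
\begin{equation} \label{K}
\K \cong \ker\!\big(V'^* \otimes \O_S(1,0) \to \O_S(1,1)\big) = \pi'^* \Omega^1_{Y'/Z} \otimes \O_S(1,1).
\end{equation}
In the standard case this is the definition of $\K$. In the Mukai case, apply the snake lemma to the diagram
\[ \begin{array}{ccccccccc}
0 & \to & \O_S & \to & V \otimes \O_S(1,0) & \to & \pi^* \N^* & \to & 0 \\
& & \| & & \downarrow & & \downarrow \\
0 & \to & \O_S & \to & \O_S(1,1) & \to & \O_E(1,1) & \to & 0,
\end{array} \]
whose top row is the Euler sequence of $Y$ and whose middle arrow is the pairing of $V$ with $\O_{Y'}(-1) \subset V^*$.

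By \eqref{self_int}, the restriction $\O_W \to \O_S$ induces a map
\[ \rho\colon \H^{-i}(J^* \O_W) \to \H^{-i}(J^* \O_S) = \Lambda^i \pi^* \N^*. \]
It is enough to show that $\rho$ is an isomorphism onto the subsheaf $\Lambda^i \K$, and this is a local question. Away from $S$ both sides vanish. Near a point of $S \setminus E$ we have $W = S$ and $\K = \pi^* \N^*$, so there is nothing to prove.

Near a point of $E$, choose equations $x_1, \dotsc, x_c$ for $X' \times Y$ in $X' \times X$ such that $x_1$ cuts out $E$ on $\tilde X$. After subtracting multiples of $x_1$, we may assume that $x_2, \dotsc, x_c$ vanish on $\tilde X$. They also vanish on $S$, hence on $W$. Let $e_1, \dotsc, e_c$ be the corresponding basis of $\pi^* \N^*$, and let $t \in \O_S$ generate $\mathcal I_{E/S}$, so $t=0$ in the standard case. Then $\K$ is spanned by $te_1, e_2, \dotsc, e_c$. The Koszul complex computing $J^* \O_W$ is
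\[ \big(\O_W\, e_1 \xrightarrow{\ x_1\ } \O_W\big) \otimes \Lambda^*(e_2, \dotsc, e_c), \]
with zero differential on the second factor. By \eqref{ideals}, the cokernel of $x_1$ is $\O_S$, and its kernel is $\mathcal I_{\tilde X/W}$, which restricts isomorphically onto $t\O_S$. So $\rho$ is injective, with image
\[ (\O_S\, te_1 \oplus \O_S) \otimes \Lambda^*(e_2, \dotsc, e_c) = \Lambda^* \K. \qedhere \]
\end{proof}

Put $d = c-n$, which is $1$ in the standard case and $0$ in the Mukai case. Since $J^! = \det \N \otimes J^*[-c]$, the lemma says that $J^! \L^{-m}$ lives in degrees $d, \dotsc, c$, and that
\begin{equation} \label{shriek}
\H^{c-i}\big(\O_Y(-k) \otimes J^! \L^{-m}\big) \cong \pi^* \det \N \otimes \pi'^* \Omega^i_{Y'/Z} \otimes \O_S(i+m-k,i+m)
\end{equation}
for $0 \le i \le n$. On each fiber of $\pi'$, this bundle is a sum of copies of $\O_{\P^n}(i+m-k-n-1)$.

\begin{prop} \label{counit}
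Let $\alpha\colon \O_S(k,k)[-d] \to \L^{-k-1}$ be a map on $X' \times X$ whose adjoint
\[ \beta\colon \O_S(k,k)[-d] \to J^! \L^{-k-1} \]
on $X' \times Y$ is an isomorphism on $\H^d$. Then
\[ R_k \Phi'_{-k-1} \cong G_k[-d] \qquad \text{and} \qquad T_k \Phi'_{-k-1} \cong \cone(\alpha). \]
\end{prop}
\begin{proof}
View $\alpha$ as a map $F_k G_k[-d] \to \Phi'_{-k-1}$. Its adjoint
\[ \gamma\colon G_k[-d] \to R_k \Phi'_{-k-1} \]
is obtained by twisting $\beta$ by $\O_Y(-k)$ and pushing forward along $1 \times \varpi$, which restricts to $\pi'$ on $S$. The cohomology sheaves of $\O_Y(-k) \otimes \cone(\beta)$ are the bundles \eqref{shriek} with $m = k+1$ and $0 \le i < n$. On the fibers of $\pi'$ these are sums of $\O_{\P^n}(i-n)$, which has no cohomology. So $\gamma$ is an isomorphism. But $\alpha$ is $F_k \gamma$ followed by the counit $F_k R_k \Phi'_{-k-1} \to \Phi'_{-k-1}$, so $\alpha$ and the counit have isomorphic cones.
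\end{proof}

\section{Standard flops} \label{standard}

Let $\N = \O_Y(-1) \otimes \varpi^* V'$, so $\Lambda^b \N = \O_Y(-b) \otimes \varpi^* \Lambda^b V'$. The only non-zero terms in \eqref{RF} are $E_2^{0,0} = \O_\Delta$ and $E_2^{n,n+1} = \Delta_* D$. Hence the cone on the unit is $C = D[-2n-1] \otimes -$, and $F_k$ is spherical by \eqref{RL}. The rest of Theorem \ref{thmA} is the following.

\begin{prop} \label{standard_step}
$T_k \circ BO'_{-k-1} \cong BO'_{-k}$.
\end{prop}
\begin{proof}
Let $\alpha\colon \O_S(k,k)[-1] \to \L^{-k-1}$ be the connecting map of
\[ 0 \to \L^{-k-1} \to \L^{-k} \to \O_S(k,k) \to 0, \]
so that $\cone(\alpha) = \L^{-k}$, and let $\beta$ be its adjoint. Applying $J^!$ gives an exact sequence
\[ \H^0(J^! \L^{-k}) \to \O_S(k,k) \xrightarrow{\H^1(\beta)} \H^1(J^! \L^{-k-1}) \to \H^1(J^! \L^{-k}). \]
The first term vanishes, as $d=1$. The last map is locally multiplication by $x_1$, which is zero on $X' \times Y$. So $\H^1(\beta)$ is an isomorphism, and Proposition \ref{counit} applies.
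\end{proof}

\section{Mukai flops} \label{mukai}

Let $\N = \Omega^1_{Y/Z}$, with $Z$ projective and $\HH^{\mathrm{odd}}(Z) = \Ext^{\mathrm{odd}}_{Z \times Z}(\O_\Delta, \O_\Delta) = 0$. The first assertion of Theorem \ref{thmB} is checked essentially as in \cite{ht} and \cite{adm}.

\begin{prop} \label{P-prop}
$F_k$ is a $\P^n$-functor with $H = [-2]$.
\end{prop}
\begin{proof}
Condition (3) of Definition \ref{P-def} is \eqref{RL}, since $D$ is trivial. By \eqref{RF}, the cohomology sheaves of $R_k F_k$ are copies of $\O_\Delta$ in degrees $0, 2, \dotsc, 2n$. The successive obstructions to splitting them off lie in $\HH^{\mathrm{odd}}(Z)$, so (1) holds, and we take the first summand to be included by the unit.

The component $H \circ H^i \to H^m$ in (2) lies in $\Ext^{2(i+1-m)}(\O_\Delta, \O_\Delta)$. Thus it is zero for $m > i+1$, and is a scalar $\lambda_i$ for $m = i+1$, with $\lambda_0 = 1$. If $\lambda_1, \dotsc, \lambda_{n-1}$ are non-zero, we can make them $1$ by rescaling the summands $H^2, \dotsc, H^n$ in turn. To see that they are non-zero we may shrink $Z$ to an affine open set, deleting the rest of $Y$ from $X$. The monad structure induces the Yoneda product on
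\[ \Ext^*_Z(\O_Z, R_k F_k \O_Z) = \Ext^*_X(\O_Y(k), \O_Y(k)). \]
The local-to-global spectral sequence for the right-hand side is multiplicative, and its $E_2$ page is the ring
\[ \mathrm H^*(Y, \Lambda^* \N) = \mathrm H^*(Y, \Omega^*_{Y/Z}) = \Gamma(\O_Z)[h]/h^{n+1}, \]
with $h$ in bidegree $(1,1)$. There is one term in each even total degree up to $2n$ and nothing else, so this is the Yoneda algebra itself. Since $h \cdot h^i \ne 0$ for $i < n$, we get $\lambda_i \ne 0$.
\end{proof}

Put $\M = \O_{\tilde X}(-(k+1)E)$. By \eqref{ideals}, the ideal sheaves of $\tilde X$ and $S$ in $W$ are $\O_S(-1,-1)$ and $\O_{\tilde X}(-E)$. Tensoring the two ideal sheaf sequences with $\L^{-k-1}$ and $\L^{-k}$ respectively gives
\begin{gather}
0 \to \O_S(k,k) \xrightarrow{\alpha} \L^{-k-1} \to \M \to 0, \label{seq1} \\
0 \to \M \to \L^{-k} \to \O_S(k,k) \to 0. \label{seq2}
\end{gather}

\begin{lem} \label{ext}
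$\Ext^1_{X' \times X}(\O_S(k,k), \M) = \C$.
\end{lem}
\begin{proof}
This group is $\Ext^1_{\tilde X}(\iota^* \O_S(k,k), \M)$, where $\iota\colon \tilde X \to X' \times X$ is the embedding. The complex $\iota^* \O_S(k,k)$ lives in non-positive degrees and has $\H^0 = \O_E(-kE)$. Its $\H^{-1}$ is supported on $E$, so it admits no non-zero map to the line bundle $\M$. Hence the group is
\[ \Ext^1_{\tilde X}(\O_E(-kE), \M) = \Ext^1_{\tilde X}(\O_E, \O_{\tilde X}(-E)) = \Gamma(\O_E), \]
and $E$ is a connected projective variety.
\end{proof}

We can now prove the rest of Theorem \ref{thmB}.

\begin{prop} \label{mukai_step}
$P_k \circ \KN'_{-k-1} \cong \KN'_{-k}$.
\end{prop}
\begin{proof}
On sheaves, $\H^0 J^!$ takes the subsheaf annihilated by the ideal of $X' \times Y$. This subsheaf of $\M$ is zero, so the map $\alpha$ of \eqref{seq1} identifies $\O_S(k,k)$ with $\H^0(J^! \L^{-k-1})$. Proposition \ref{counit} therefore gives
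\[ T_k \circ \KN'_{-k-1} \cong \M, \qquad F_k R_k \circ \KN'_{-k-1} \cong F_k G_k = \O_S(k,k). \]
Composing the triangle \eqref{P-triangle} with $\KN'_{-k-1}$, we get an extension
\begin{equation} \label{seq3}
0 \to \M \to P_k \circ \KN'_{-k-1} \to \O_S(k,k) \to 0.
\end{equation}
Line bundles on the connected scheme $W$ are indecomposable, and composing with the equivalence $P_k$ preserves indecomposability. So neither \eqref{seq2} nor \eqref{seq3} splits. By Lemma \ref{ext} their classes differ by a non-zero scalar, and hence their middle terms are isomorphic.
\end{proof}

\begin{rmk}
Theorem \ref{twists_invertible} served only to show that \eqref{seq3} does not split. If one grants that $\KN'_{-k-1}$ is an equivalence, it is not needed at all. A splitting of \eqref{seq3} would then split \eqref{P-triangle} and force $\psi = 0$, whereas the component $FH \to FH$ of $\psi F\colon FHRF \to FRF$ is the identity.
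\end{rmk}

\begin{rmk} \label{rmk_nonsplit}
The proof of Proposition \ref{mukai_step} does not use $\HH^{\mathrm{odd}}(Z) = 0$, and applies to any equivalence that sits in a triangle \eqref{P-triangle}. In particular it applies to the twist that Anno and Logvinenko \cite[\S7.4]{al_p} attach to $F_k$ without that hypothesis.
\end{rmk}

\section{Inverses of the flop functors} \label{inverses}

We return to the two kinds of flop together, and prove the fact about the flop functors that was promised in the introduction. It was not used in Propositions \ref{standard_step} and \ref{mukai_step}.

\begin{prop} \label{inverse}
For every $m \in \Z$, the functor $\Phi'_m$ is an equivalence with inverse $\Phi_{n-m}$.
\end{prop}
\begin{proof}
First we identify the adjoints. The scheme $W$ is smooth or has normal crossings, so it is Gorenstein, and we claim that $\omega_{W/X} \cong \L^n$. In the standard case this is the canonical bundle formula for a blow-up. In the Mukai case $\omega_X|_Y = \varpi^* \omega_Z$, so
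\[ \omega_{W/X}|_{\tilde X} = \omega_{\tilde X/X}(E) = \O_{\tilde X}(nE), \qquad \omega_{W/X}|_S = \omega_{S/Z}(E) = \O_S(-n,-n), \]
and these restrictions determine the line bundle because $\Gamma(\O_E) = \C$. By Grothendieck duality, $\Phi_{n-m}$ is right adjoint to $\Phi'_m$. By symmetry it is also left adjoint.

Next we follow $F_k$ across the flop. Write $\sim$ for isomorphism up to a shift and a line bundle on $Z$. Fix $k$, put $l = -k-n-1$, and let $F'_l$ and $R'_l$ be the analogues of $F_l$ and $R_l$ on $X'$, so that $R'_l \sim G_k$. Then
\[ R_k \Phi'_{-k-1} \sim R'_l \sim R_k \Phi'_{-k}. \]
The first relation is Proposition \ref{counit}. For the second, take $m = k$ in \eqref{shriek}: then $\pi'_*$ annihilates the terms with $i > 0$, and sends the term with $i=0$ to $\O_{Y'}(k) \otimes \varpi'^* D[-n]$. Passing to left adjoints gives
\[ \Phi_{n+k+1} F_k \sim F'_l \sim \Phi_{n+k} F_k. \]
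Exchanging $(X,k)$ with $(X',l)$ in the first of these, we also get $\Phi'_{-k} F'_l \sim F_k$. It follows that both the source and the target of the unit
\begin{equation} \label{unit}
\Phi_{n+k} F_k \to (\Phi_{n+k} \Phi'_{-k})\, \Phi_{n+k} F_k
\end{equation}
are $\sim F'_l$, so they are shifts of line bundles on $Y' \subset Z \times X'$, and are indecomposable. The map \eqref{unit} is split injective by the triangle identity, so it is an isomorphism.

Now let $\mathcal A_m \subset D^b(X')$ be the triangulated subcategory of objects $A$ for which the unit $A \to \Phi_{n-m} \Phi'_m A$ is an isomorphism, or equivalently, for which
\[ \Hom(B,A) \to \Hom(\Phi'_m B, \Phi'_m A) \]
is bijective for all $B$. By Propositions \ref{standard_step} and \ref{mukai_step} and Theorem \ref{twists_invertible}, the functors $\Phi'_m$ differ from one another by autoequivalences of $D^b(X)$. So $\mathcal A = \mathcal A_m$ does not depend on $m$. By \eqref{unit}, it contains the image of $F'_l$ for \emph{every} $l$. Hence it contains all line bundles on all fibers of $\varpi'$, and with them the skyscraper sheaves of points of $Y'$. It contains the other skyscraper sheaves too, because away from $S$ the correspondence $W$ is the graph of $X' \setminus Y' \cong X \setminus Y$. Thus the cone on $\id_{X'} \to \Phi_{n-m} \Phi'_m$ annihilates every skyscraper sheaf, and is zero. By symmetry, $\Phi'_m \Phi_{n-m} \cong \id_X$ as well.
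\end{proof}

Composing Propositions \ref{standard_step} and \ref{mukai_step} on the right with $(\Phi'_{-k-1})^{-1} = \Phi_{n+k+1}$ gives the formulas of Theorems \ref{thmA} and \ref{thmB}.

\end{document}
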